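# Complete metric spaces as quadrics in Hilbert and Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov proved that every complete metric space is homeomorphic to the zero set of an entire map from a complex Hilbert space to a Banach space. We show that the map can be a polynomial of degree two between Hilbert spaces. Moreover, every closed subset of a Hilbert space is $(1+\varepsilon)$-bi-Lipschitz equivalent to such a zero set. We determine exactly which Banach spaces contain all Polish spaces as analytic subsets, and the least degree of polynomial equations needed in each. Superreflexive spaces are universal for their own weight, whereas Tsirelson's space $T^*$ and the nonseparable spaces $c_0(\Gamma)$ are not. This answers all three of Pestov's questions.

## 1. Introduction

Banach spaces are complex unless stated otherwise, polynomials are continuous, and $\mathbb N=\{1,2,\dots\}$. Throughout, $\mathfrak m$ is an infinite cardinal.

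A subset $Z$ of a Banach space $E$ is *algebraic of degree $\le d$* if it is the zero set of a Banach-valued polynomial of degree $\le d$. Equivalently, it is the common zero set of a family of scalar polynomials of degree $\le d$: normalise them and map into an $\ell_\infty$-space. A *quadric* is an algebraic set of degree $\le2$.

The set $Z$ is *analytic* if near each of its points it is the zero set of a Banach-valued holomorphic map. This is the weakest of the usual definitions, so our negative results also hold for the others.

### Known results

Douady [Do] showed that every compact metric space is homeomorphic to an algebraic subset of some Banach space. Pestov [P1] showed that every complete metric space is isometric to one. In both results the Banach space depends on the metric space.

Ramis [Ra] realised the Cantor set as an algebraic subset of Hilbert space. The best result for Hilbert spaces known to me is the main theorem of Pestov [P2]:

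> Every complete metric space is homeomorphic to the zero set of an entire map from a complex Hilbert space to a complex Banach space.

For separable spaces he also obtained a Hilbert target and, over $\mathbb R$, a single entire functional. He asked three questions, to which I know of no earlier answers.

1. Can the target always be a Hilbert space?
2. Is every complete metric space homeomorphic to an *algebraic* subset of a Hilbert space?
3. If $E$ is an infinite-dimensional Banach space of weight $\mathfrak m$, is every complete metric space of weight $\le\mathfrak m$ homeomorphic to an analytic subset of $E$?

### New results

**Theorem A.** *Let $H$ be an infinite-dimensional real Hilbert space of weight $\mathfrak m$, with complexification $H_{\mathbb C}$, and let $\varepsilon>0$. There are complex Hilbert spaces $K,L$ of weight $\mathfrak m$, an $\varepsilon$-Lipschitz map $g:H\to K$ with $\sup\|g\|\le\varepsilon$, and a polynomial $Q:H_{\mathbb C}\oplus K\to L$ of degree two such that*
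$$Q^{-1}(0)=\{(x,g(x)):x\in H\}.$$
*Moreover, every closed set $A\subset H$ equals $g^{-1}(K_A)$ for some closed complex linear subspace $K_A\subset K$.*

Thus the graphs of $g$ over the closed subsets of $H$ are all linear sections of a single quadric.

**Corollary 1.**

1. *Every complete metric space of weight $\le\mathfrak m$ is homeomorphic to the zero set of a polynomial $\ell_2(\mathfrak m)\to\ell_2(\mathfrak m)$ of degree two.*
2. *For every $\varepsilon>0$, every closed subset of a Hilbert space is $(1+\varepsilon)$-bi-Lipschitz equivalent to the zero set of a polynomial of degree two between complex Hilbert spaces. Hence a complete metric space is bi-Lipschitz equivalent to a quadric in a Hilbert space if and only if it has a bi-Lipschitz embedding into a Hilbert space.*
3. *Every complete metric space is homeomorphic to the zero set of a single real-valued polynomial of degree four on a real Hilbert space.*

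Part 1 answers Questions 1 and 2 simultaneously, with the least possible degree. In part 2 one cannot take $\varepsilon=0$, even for $[0,1]$; see [P2, Remark 1].

For Question 3, abbreviate "weakly sequentially continuous" to *wsc*. Put $d(E)=1$ if $E$ is not reflexive. If $E$ is reflexive, let $d(E)$ be the least degree of a scalar polynomial on $E$ that is not wsc, with $d(E)=\infty$ if there is none.

**Theorem B.** *There is a Polish space $S_0$ such that the following hold for every infinite-dimensional Banach space $E$.*

1. *If $d(E)<\infty$, every Polish space is homeomorphic to a bounded algebraic subset of $E$ of degree $\le\max\{2,d(E)\}$.*
2. *$S_0$ is not homeomorphic to an algebraic subset of $E$ of degree $<\max\{2,d(E)\}$. If $d(E)=\infty$, it is not homeomorphic to any analytic subset of $E$.*
3. *Every locally compact Polish space is homeomorphic to a quadric in $E$.*

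So a separable $E$ fails Question 3 precisely when it is reflexive and all its scalar polynomials are wsc.

**Theorem C.** *Let $|\Gamma|=\mathfrak m$.*

1. *If $E$ is an infinite-dimensional superreflexive space of weight $\mathfrak m$, there is $d$ such that every complete metric space of weight $\le\mathfrak m$ is homeomorphic to a bounded algebraic subset of $E$ of degree $\le d$. The same holds for $E=\ell_p(\Gamma)$, $1\le p<\infty$, where the least such $d$ is $\max\{2,\lceil p\rceil\}$.*
2. *Question 3 has a negative answer in every infinite weight. It fails for Tsirelson's original space $T^*$ when $\mathfrak m=\aleph_0$, and for $c_0(\Gamma)$ when $\mathfrak m>\aleph_0$.*

I do not classify all nonseparable spaces for which Question 3 has a positive answer.

The use of the quadratic equations that define characters goes back to Douady [Do]. Hedgehogs and tensor products were used in this context by Pestov [P2].

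## 2. Two preliminaries

For a set $\mathcal A$ of bounded functions, write $\mathcal A^\circ=\{\varphi\in\mathcal A:\|\varphi\|_\infty<1\}$.

**Lemma 2.** *Let $T$ be a compact Hausdorff space, and let $\mathcal A\subset C(T;\mathbb R)$ be a point-separating $\mathbb Q$-subalgebra, not necessarily unital. Let $\chi:\mathcal A\to\mathbb C$ be additive and multiplicative. If $(\chi(\varphi)^k)_{k\ge1}$ is bounded for every $\varphi\in\mathcal A^\circ$, then $\chi$ is zero or evaluation at a point of $T$.*

*Proof.* The map $\chi$ is $\mathbb Q$-linear, and $|\chi(\varphi/r)|\le1$ for every rational $r>\|\varphi\|_\infty$. Hence $|\chi(\varphi)|\le\|\varphi\|_\infty$. So $\chi$ extends to a real-linear multiplicative map on the closure of $\mathcal A$.

By Stone–Weierstrass this closure is $C_0(T';\mathbb R)$, where $T'$ is $T$ or $T$ minus a point. The complex-linear extension of $\chi$ is a multiplicative functional on $C_0(T')$, so it is zero or a point evaluation. ∎

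Write $\delta_\gamma$ for the unit vectors of $\ell_1(\Gamma)$. For $|\Gamma|=\mathfrak m$, the *hedgehog* is
$$J=\{t\delta_\gamma:0\le t\le1,\ \gamma\in\Gamma\}\subset\ell_1(\Gamma).$$

**Lemma 3** ([En, Exercise 4.4.B]). *Every complete metric space $X$ of weight $\le\mathfrak m$ is homeomorphic to a closed subset of $J^{\mathbb N}$, and hence to a closed subset of a real Hilbert space of weight $\mathfrak m$.*

*Proof.* By Kowalsky's theorem [En, 4.4.9], $X$ embeds in $J^{\mathbb N}$. By completeness its image is an intersection of open sets $O_k$. Adjoining the functions $1/\operatorname{dist}(\cdot,J^{\mathbb N}\setminus O_k)$ gives a closed embedding into $J^{\mathbb N}\times[0,\infty)^{\mathbb N}$. Regarding $\mathbb N$ as a subset of $\Gamma$, the polygonal ray through $(\delta_1,0),(0,\delta_2),(\delta_3,0),\dots$ is a closed copy of $[0,\infty)$ in $J^2$. This proves the first assertion.

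The $\ell_1$ and $\ell_2$ metrics on $J$ are equivalent and complete. Therefore $(x_n)\mapsto(2^{-n}x_n)$ is a closed embedding of $J^{\mathbb N}$ in $\ell_2(\mathbb N\times\Gamma;\mathbb R)$. ∎

## 3. Hilbert spaces

### Proof of Theorem A

Write $H=\ell_2(\Gamma_0;\mathbb R)$ and $\Gamma=\Gamma_0\sqcup\{*\}$. We write elements of $\ell_2(\Gamma)$ as $y=(y',y_*)$. Let $\mathbb S$ be the unit sphere of $\ell_2(\Gamma;\mathbb R)$. The inverse stereographic projection
$$\sigma(x)=\frac{(2x,\ \|x\|^2-1)}{\|x\|^2+1}$$
is a $2$-Lipschitz homeomorphism of $H$ onto $\mathbb S\setminus\{(0,1)\}$.

**Step 1: the map $g$.** For each bounded open interval $I$ with rational endpoints and $0\notin I$, put $\tau_I(t)=\operatorname{dist}(t,\mathbb R\setminus I)$. Let $\mathcal A$ be the non-unital $\mathbb Q$-algebra of functions on $[-1,1]$ generated by these $\tau_I$ and by $\iota(t)=t$. It is countable, and its elements are Lipschitz and vanish at $0$.

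For $y\in\mathbb S$ and $\varphi\in\mathcal A$, put $\varphi(y)=(\varphi(y_\gamma))_\gamma\in\ell_2(\Gamma)$. Define
$$U_w(y)=\varphi_1(y)\otimes\dots\otimes\varphi_n(y)\in\ell_2(\Gamma^n)$$
for each nonempty finite word $w=(\varphi_1,\dots,\varphi_n)$ in $\mathcal A$, and
$$V_\varphi(y)=\big(\varphi(y_\gamma)^k\big)_{k,\gamma}\in\ell_2(\mathbb N\times\Gamma)$$
for each $\varphi\in\mathcal A^\circ$.

These countably many maps are bounded and Lipschitz on $\mathbb S$. For $U_w$ this holds because it is a tensor product of bounded Lipschitz maps. For $V_\varphi$ it follows from $\varphi(0)=0$ and
$$|\varphi(s)^k-\varphi(t)^k|\le k\|\varphi\|_\infty^{k-1}\operatorname{Lip}(\varphi)\,|s-t|.$$

Let $K$ be the $\ell_2$-sum of their complex target spaces. Choose positive constants $a_w,b_\varphi$ so small that
$$g(x)=\Big(\big(a_wU_w(\sigma(x))\big)_w,\ \big(b_\varphi V_\varphi(\sigma(x))\big)_\varphi\Big)$$
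defines an $\varepsilon$-Lipschitz map $H\to K$ bounded by $\varepsilon$.

**Step 2: the equations.** Write a general element of $K$ as $z=((a_wu_w)_w,(b_\varphi v_\varphi)_\varphi)$. Each $u_w$ and each $v_\varphi$ is a bounded linear function of $z$. Write $u_\varphi$ for $u_{(\varphi)}$, and put $y=u_\iota$. Impose the following equations on $(x,z)\in H_{\mathbb C}\oplus K$:

$$u_{\varphi+\psi}(\gamma)=u_\varphi(\gamma)+u_\psi(\gamma),\qquad u_{\varphi\psi}(\gamma)=u_\varphi(\gamma)u_\psi(\gamma),\tag{1}$$

$$v_\varphi(1,\gamma)=u_\varphi(\gamma),\qquad v_\varphi(k+1,\gamma)=u_\varphi(\gamma)v_\varphi(k,\gamma),\tag{2}$$

$$u_{(w,\varphi)}=u_w\otimes u_\varphi,\tag{3}$$

$$y'=(1-y_*)x,\qquad \sum_{\gamma\in\Gamma_0}x_\gamma y_\gamma=1+y_*.\tag{4}$$

In (1) and (3), $\varphi,\psi$ range over $\mathcal A$, and $\varphi\psi$ is their product in $\mathcal A$. In (2), $\varphi$ ranges over $\mathcal A^\circ$.

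For fixed $\varphi,\psi,w$, regard each equation as a single vector equation in the indices $k,\gamma$. Since $\|u\|_\infty\le\|u\|_2$, all the products that occur are bounded bilinear maps into Hilbert spaces. Thus (1)–(4) form a *countable* system $Q_j=0$, where each $Q_j$ is a polynomial of degree $\le2$ with values in a Hilbert space $L_j$.

Rescale $Q_j$ so that its homogeneous parts have norm $\le2^{-j}$. Then $Q=(Q_j)_j$ is a polynomial of degree two into the $\ell_2$-sum $L$ of the $L_j$. Both $K$ and $L$ have weight $\mathfrak m$.

**Step 3: the zero set.** Every point $(x,g(x))$ with $x\in H$ satisfies (1)–(4).

Conversely, let $Q(x,z)=0$ and fix $\gamma\in\Gamma$. By (1), the map $\chi_\gamma(\varphi)=u_\varphi(\gamma)$ is additive and multiplicative. For $\varphi\in\mathcal A^\circ$, (2) gives $\chi_\gamma(\varphi)^k=v_\varphi(k,\gamma)$. This is bounded in $k$ because $v_\varphi\in\ell_2(\mathbb N\times\Gamma)$.

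By Lemma 2, $\chi_\gamma$ is evaluation at a point of $[-1,1]$; here the zero map is evaluation at $0$. That point is $\chi_\gamma(\iota)=y_\gamma$. So $y$ is real and $u_\varphi(\gamma)=\varphi(y_\gamma)$.

If $y_*=1$, then (4) gives $y'=0$ and $0=2$. Hence $y_*\ne1$, and $x=y'/(1-y_*)$ is real. Now (4) gives $(1-y_*)\|x\|^2=1+y_*$, whence $y=\sigma(x)$. Finally, (2) and (3) give $z=g(x)$.

**Step 4: closed subsets.** Let $A\subset H$ be closed. Let $K_A$ be the common kernel of those coordinate functionals of $K$ that vanish on $g(A)$. Clearly $A\subset g^{-1}(K_A)$.

Let $x\notin A$ and $y=\sigma(x)$. Choose $\eta\in(0,1)$ such that $\|b-y\|^2>6\eta$ for all $b\in\sigma(A)$. Choose a finite set $F=\{\gamma_1,\dots,\gamma_n\}\subset\operatorname{supp}y$ with $\|y-y_F\|<\eta$, where $y_F=y1_F$. Choose rational open intervals $I_j\ni y_{\gamma_j}$ that omit $0$ and have length $<\eta/\sqrt n$. The function
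$$\theta(b)=\prod_{j=1}^n\tau_{I_j}(b_{\gamma_j})$$
is a coordinate of one of the maps $U_w$, and $\theta(y)\ne0$.

If $b\in\mathbb S$ and $\theta(b)\ne0$, then $\|b_F-y_F\|<\eta$. Consequently
$$\langle b,y\rangle=\|y_F\|^2+\langle b_F-y_F,y_F\rangle+\langle b,y-y_F\rangle\ge1-3\eta,$$
so $\|b-y\|^2\le6\eta$ and $b\notin\sigma(A)$. Thus $\theta$ vanishes on $\sigma(A)$, and $g(x)\notin K_A$. ∎

### Proof of Corollary 1

Let $A$ be a closed subset of a Hilbert space $H$, which we may take to be real and infinite-dimensional. Let $P$ be the orthogonal projection of $K$ onto $K_A^\perp$. The zero set of
$$Q_A(x,z)=(Q(x,z),Pz)$$
is the graph of $g|_A$. The map $x\mapsto(x,g(x))$ multiplies distances by factors between $1$ and $1+\varepsilon$. This proves part 2, since a bi-Lipschitz image of a complete space is closed.

Part 1 now follows from Lemma 3. For part 3, take $\|Q_A\|^2$ on the underlying real Hilbert space. ∎

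## 4. A criterion for Banach spaces

Let $d\ge1$. A *$d$-diagonal system of size $\mathfrak m$* in $E$ is a biorthogonal system $(e_\lambda,f_\lambda)_{\lambda\in\Lambda}$ in $E\times E^*$, with $|\Lambda|=\mathfrak m$, such that:

- both families $(e_\lambda)$ and $(f_\lambda)$ are bounded;
- the $f_\lambda$ separate the points of $F=\overline{\operatorname{span}}\{e_\lambda\}$;
- some scalar polynomial $D$ of degree $\le d$ on $E$ satisfies $D(\sum a_\lambda e_\lambda)=\sum a_\lambda^d$ for all finitely supported $a$.

**Proposition 4.** *If $E$ has a $d$-diagonal system of size $\mathfrak m$, then every complete metric space $X$ of weight $\le\mathfrak m$ is homeomorphic to a bounded algebraic subset of $E$ of degree $\le\max\{2,d\}$.*

*Proof.* **Step 1: an enlargement of $J^{\mathbb N}$.** Let $T=[0,1]^{\mathbb N}$ and $|\Gamma|=\mathfrak m$. In $T\times\ell_1(\Gamma)^{\mathbb N}$ consider
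$$\widehat Y=\{(t,x):\text{for each }n,\ x_n=0\text{ or }x_n=t_n\delta_\gamma\text{ for some }\gamma\},$$
$$Y=\{(t,x)\in\widehat Y:\|x_n\|=t_n\text{ for all }n\}.$$
The space $Y$ is homeomorphic to $J^{\mathbb N}$. By Lemma 3 we may regard $X$ as a closed subset of $Y$.

A sequence in $Y$ converges to $(t,x)\in Y$ as soon as all its scalar coordinates converge to those of $(t,x)$. Indeed, if $t_n=0$, the norms of its $n$th components tend to $0$. If $x_n=t_n\delta_\gamma\ne0$, its $n$th components are eventually supported at $\gamma$.

**Step 2: a map into $\ell_1$.** Take a countable unital $\mathbb Q$-subalgebra $\mathcal A\subset C(T;\mathbb R)$ that contains the coordinate functions. Require also that, for each $U$ in a countable base of $T$, it contains a function $\varphi_U$ with $\{\varphi_U\ne0\}=U$. Consider these maps on $\widehat Y$:

- (a) $\varphi(t)\in\mathbb C$, for $\varphi\in\mathcal A$;
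- (b) $(\varphi(t)^k)_k\in\ell_1(\mathbb N)$, for $\varphi\in\mathcal A^\circ$;
- (c) $\bigotimes_{n\in I}x_n\in\ell_1(\Gamma^I)$, for nonempty finite $I\subset\mathbb N$.

They are countably many, bounded and continuous. Multiply them by positive constants that make their suprema summable, and let $\Psi$ be the resulting map into the $\ell_1$-sum of the targets.

Fix $\omega\in\mathbb C$ with $\omega^d=-1$, and put
$$\Phi(t,x)=\Big(\Psi(t,x),\ \omega\Psi(t,x),\ (2^{-n}x_n)_n,\ (2^{-n}\omega t_n)_n\Big).$$
There are $\mathfrak m$ scalar coordinates, so we may regard $\Phi$ as a bounded continuous map $\widehat Y\to\ell_1(\Lambda)$. The $d$th powers of the first two groups cancel, leaving
$$\sum_\lambda\Phi_\lambda(t,x)^d=\sum_n2^{-nd}\big(\|x_n\|^d-t_n^d\big).\tag{5}$$
Every term on the right is $\le0$. Hence (5) vanishes exactly on $Y$.

**Step 3: quadratic relations.** Let $\mathcal R$ be the set of all polynomials of degree $\le2$, each in finitely many of the variables $a_\lambda$, that vanish on $\Phi(X)$.

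*Claim. Every bounded $a\in\mathbb C^\Lambda$ annihilated by $\mathcal R$ equals $\Phi(y)$ for some $y\in\widehat Y$. If this $y$ belongs to $Y$, then it belongs to $X$.*

Undo the scaling in the first group of coordinates of $a$. Call the resulting entries of types (a), (b), (c) respectively $\chi(\varphi)$, $v_\varphi(k)$ and $\xi_I$. Relations in $\mathcal R$ say that $\chi$ is additive and multiplicative, that $\chi(1)=1$, and that
$$v_\varphi(1)=\chi(\varphi),\qquad v_\varphi(k+1)=\chi(\varphi)v_\varphi(k).$$
Each $v_\varphi$ is bounded. By Lemma 2, $\chi$ is evaluation at some $t\in T$.

Put $x_n=\xi_{\{n\}}$. Further relations in $\mathcal R$ give
$$x_n(\gamma)^2=t_nx_n(\gamma),\qquad x_n(\gamma)x_n(\gamma')=0\quad(\gamma\ne\gamma').$$
So $y=(t,x)\in\widehat Y$. The relations $\xi_{I\cup\{n\}}=\xi_I\otimes x_n$ for $n\notin I$ determine the remaining entries of type (c). The last three groups of coordinates are tied to the first by linear relations. Hence $a=\Phi(y)$.

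Now suppose $y\in Y$. Whenever $t_n>0$, write $x_n=t_n\delta_{\gamma_n}$. Let $U_j$ be basic neighbourhoods shrinking to $t$, and let $I_j=\{n\le j:t_n>0\}$. The function
$$(t',x')\longmapsto\varphi_{U_j}(t')\prod_{n\in I_j}x'_n(\gamma_n)$$
is nonzero at $y$. It is a constant multiple of a product of at most two coordinates of $\Phi$. Since $\mathcal R$ annihilates $\Phi(y)$, this function is nonzero at some $(t^j,x^j)\in X$.

Then $t^j\to t$, and $x^j_n=t^j_n\delta_{\gamma_n}$ for $n\in I_j$. If $t_n=0$, then $\|x_n^j\|=t_n^j\to0$. So $(t^j,x^j)\to y$, and $y\in X$. The claim is proved.

**Step 4: transfer to $E$.** Define a bounded operator $R:\ell_1(\Lambda)\to F$ by $Ra=\sum a_\lambda e_\lambda$. By continuity, $f_\lambda(Ra)=a_\lambda$ and $D(Ra)=\sum a_\lambda^d$. The set
$$Z=\big\{z\in F:\ D(z)=0,\ \ q\big((f_\lambda(z))_\lambda\big)=0\text{ for all }q\in\mathcal R\big\}$$
is algebraic in $E$ of degree $\le\max\{2,d\}$, because $F$ is defined by linear equations. It contains $R\Phi(X)$.

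Let $z\in Z$. The family $(f_\lambda(z))$ is bounded, so it equals $\Phi(y)$ with $y$ as in the claim. Since the $f_\lambda$ separate the points of $F$, we have $z=R\Phi(y)$. Then $D(z)=0$ and (5) give $y\in Y$, and hence $y\in X$.

Thus $R\Phi$ maps $X$ continuously onto $Z$, and $Z$ is bounded. Each scalar coordinate $t_n$ or $x_n(\gamma)$ of $y$ is a fixed multiple of some $f_\lambda(R\Phi(y))$. So $R\Phi$ is injective, and its inverse on $Z$ is continuous by Step 1. ∎

**Proposition 5.** *Every locally compact Polish space $X$ is homeomorphic to a quadric in every infinite-dimensional Banach space $E$.*

*Proof.* Let $T=X\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $X$ is compact. Choose a countable, unital, point-separating $\mathbb Q$-subalgebra $\mathcal A\subset C(T;\mathbb R)$ containing a function $h$ that vanishes exactly at $\infty$. Define $\Psi$ on $T$ as above, using only (a) and (b). For $t\in X$ put $\Phi(t)=(\Psi(t),1/h(t))\in\ell_1$.

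Define $\mathcal R$ as before. By Lemma 2, any bounded solution of $\mathcal R$ has the form $(\Psi(t),s)$ with $t\in T$ and $s\,h(t)=1$. It therefore lies in $\Phi(X)$.

Choose a normalised basic sequence in $E$ and extend its coordinate functionals by Hahn–Banach. Repeat Step 4 without the equation $D=0$. The inverse map is continuous because $\mathcal A$ induces the topology of $T$. ∎

## 5. Existence of diagonal systems

**Lemma 6.** *If $d=d(E)<\infty$, then $E$ has a $d$-diagonal system of size $\aleph_0$.*

*Proof.* Suppose first that $E$ is not reflexive. By a theorem of Singer and Pełczyński ([Si], [Pe2]; see also [Ro]), there are a bounded basic sequence $(e_n)$ and $f\in E^*$ with $f(e_n)=1$ for all $n$. Take $D=f$, and let the $f_n$ be Hahn–Banach extensions of the coordinate functionals. They are bounded because $\inf\|e_n\|>0$.

Now let $E$ be reflexive, so that $d\ge2$. We use a standard diagonalisation. All scalar polynomials of degree $<d$ are wsc. Hence there are a $d$-homogeneous polynomial $P$ and a weakly null sequence $(u_n)$ with $P(x+u_n)\not\to P(x)$ for some $x$.

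The polynomial $u\mapsto P(x+u)-P(u)$ has degree $<d$, so $P(u_n)\not\to0$. Passing to a subsequence and multiplying by bounded scalars gives a weakly null sequence $(e_n)$ with $P(e_n)=1$. In particular $\inf\|e_n\|>0$. By the Bessaga–Pełczyński selection principle, we may assume that $(e_n)$ is basic.

Let $B$ be the symmetric $d$-linear form of $P$. For $1\le r<d$ and fixed $i_1,\dots,i_r$, minimality of $d$ gives
$$B(e_{i_1},\dots,e_{i_r},e_n,\dots,e_n)\to0\qquad(n\to\infty).$$
Choosing a further subsequence inductively, we arrange that for every $n$
$$\sum|B(e_{i_1},\dots,e_{i_d})|\le2^{-n},$$
where the sum runs over the finitely many nonconstant tuples with largest entry $n$.

Let $(f_n)$ be bounded extensions to $E$ of the coordinate functionals of this subsequence. The series in
$$D=P-\sum_{(i_1,\dots,i_d)\text{ nonconstant}}B(e_{i_1},\dots,e_{i_d})\,f_{i_1}\cdots f_{i_d}$$
converges absolutely in the norm of $d$-homogeneous polynomials on $E$. Expanding $P$ shows that $D(\sum a_ne_n)=\sum a_n^d$ for finitely supported $a$. ∎

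The next lemma uses a theorem of James [Ja], which extends work of Gurariĭ and Gurariĭ: *for every superreflexive space there are $s\in(1,\infty)$ and $C$ such that every normalised basic sequence $(g_i)$ with basis constant $\le2$ satisfies $\|\sum a_ig_i\|\le C\|a\|_s$.* The complex case follows from the real one by splitting the coefficients into real and imaginary parts.

**Lemma 7.** *An infinite-dimensional superreflexive space $E$ of weight $\mathfrak m$ has a $d$-diagonal system of size $\mathfrak m$ for some $d$.*

*Proof.* Say that $N\subset E^*$ *norms* a subspace $V\subset E$ if
$$\|v\|\le2\sup\{|f(v)|:f\in N,\ \|f\|\le1\}\qquad(v\in V).$$
Use the same term with $E$ and $E^*$ interchanged. The span of a finite set is normed by a finite set. The span of an infinite set is normed by a set of no greater cardinality.

For ordinals $\alpha<\mathfrak m$ we construct $e_\alpha,f_\alpha$ and increasing sets $M_\alpha\subset E$, $N_\alpha\subset E^*$. These sets will be finite for finite $\alpha$, and of cardinality $\le|\alpha|$ otherwise. At stage $\alpha$:

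- choose $M_\alpha\supset\bigcup_{\beta<\alpha}(M_\beta\cup\{e_\beta\})$ norming $\operatorname{span}\{f_\beta:\beta<\alpha\}$;
- choose $N_\alpha\supset\bigcup_{\beta<\alpha}(N_\beta\cup\{f_\beta\})$ norming $\operatorname{span}M_\alpha$.

The span of $N_\alpha$ is not dense in $E^*$, which is infinite-dimensional of weight $\mathfrak m$. By reflexivity there is a unit vector $e_\alpha$ annihilated by $N_\alpha$. For $v\in\operatorname{span}M_\alpha$,
$$\|e_\alpha-v\|\ge\max\{\|v\|/2,\ 1-\|v\|\}\ge1/3.$$
So there is $f_\alpha$ vanishing on $M_\alpha$, with $f_\alpha(e_\alpha)=1$ and $1\le\|f_\alpha\|\le3$.

The resulting system is bounded and biorthogonal. For finitely supported $a$, the norming conditions give
$$\Big\|\sum_{\beta<\alpha}a_\beta e_\beta\Big\|\le2\Big\|\sum_\beta a_\beta e_\beta\Big\|,\qquad
\Big\|\sum_{\beta<\alpha}a_\beta f_\beta\Big\|\le2\Big\|\sum_\beta a_\beta f_\beta\Big\|.\tag{6}$$

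By the first inequality, the initial projections $\pi_\alpha$, $\alpha\le\mathfrak m$, extend to $F=\overline{\operatorname{span}}\{e_\beta\}$ with norm $\le2$. By density, $\alpha\mapsto\pi_\alpha z$ is continuous at limit ordinals, and $\pi_{\alpha+1}z-\pi_\alpha z=f_\alpha(z)e_\alpha$. If $f_\alpha(z)=0$ for all $\alpha$, transfinite induction gives $z=\pi_{\mathfrak m}z=0$. So the $f_\alpha$ separate the points of $F$.

Every finite set of indices is contained in an increasing infinite sequence of indices. Apply the second inequality in (6) and James's theorem in the superreflexive space $E^*$. This gives $\|\sum a_\alpha f_\alpha\|\le3C\|a\|_s$ for all finitely supported $a$.

By duality, $z\mapsto(f_\alpha(z))$ is bounded from $E$ to $\ell_q(\mathfrak m)$, where $q=s/(s-1)$. For an integer $d\ge q$, the polynomial $D=\sum_\alpha f_\alpha^d$ is as required. ∎

## 6. Obstructions

**Lemma 8.** *Let $p\in Z\subset E$. Assume either that $Z$ is algebraic of degree $\le k$ and all scalar polynomials of degree $\le k$ on $E$ are wsc, or that $Z$ is analytic and all scalar polynomials on $E$ are wsc. Then $W=Z\cap\overline B(p,r)$ is weakly sequentially closed for some $r>0$.*

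*Proof.* The first case is immediate.

In the second, choose $r$ so that $Z\cap B(p,2r)$ is the zero set of a bounded holomorphic map $f$ on $B(p,2r)$. Its Taylor series at $p$ converges uniformly on $\overline B(p,r)$. For every functional $\ell$ on the target, $\ell\circ f$ is therefore a uniform limit of wsc functions on that ball, and so is wsc there. The set $W$ is the common zero set of these functions in a weakly closed ball. ∎

Let $\Delta(V)=\{a\in\ell_1(V;\mathbb R):a\ge0,\ \sum a_v=1\}$. For closed $C\subset\Delta(V)$ put
$$C^\sharp=\{0\}\cup\bigcup_{k\ge1}2^{-k}C.$$
This set is closed in $\ell_1(V)$, and hence complete. Each copy $2^{-k}C$ is clopen in $C^\sharp$, and every neighbourhood of $0$ in $C^\sharp$ contains one of these copies.

### The reflexive obstruction

We use Sierpiński's theorem [En, 6.1.27]: *if a compact connected Hausdorff space is partitioned into countably many closed sets, at most one of them is nonempty.* It is classical that this fails without compactness. The following example is convenient for us.

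In $\Delta(\mathbb N)$ let $K_1=\{\delta_1\}$, and for $n\ge2$ let
$$K_n=\{(1-s)\delta_j+s\delta_n:\ j<n,\ 1/n\le s\le1\}.$$
These sets are compact, connected and pairwise disjoint, and $\delta_n\in K_n$. Put $C_0=\bigcup_nK_n$.

The set $C_0$ is closed. Indeed, it is obtained from the closed set $\{a\in\Delta(\mathbb N):|\operatorname{supp}a|\le2\}$ by removing the relatively open sets $\{a_j>0,\ 0<a_n<1/n\}$, $j<n$.

It is also connected. A nonempty clopen subset contains some $K_j$. The points $(1-1/n)\delta_j+\delta_n/n\in K_n$ converge to $\delta_j$, so the clopen subset contains $K_n$ for all large $n$. Thus any two nonempty clopen subsets meet.

Define the Polish space $S_0=C_0^\sharp$.

**Proposition 9.** *If $E$ is reflexive and $Z\subset E$ satisfies either hypothesis of Lemma 8, then $Z$ is not homeomorphic to $S_0$.*

*Proof.* Suppose $h:S_0\to Z$ is a homeomorphism. Take $W$ from Lemma 8 at $p=h(0)$. By reflexivity and the Eberlein–Šmulian theorem, $W$ is weakly compact. It contains $h(2^{-k}C_0)$ for some $k$.

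The weak closure $N$ of $h(2^{-k}C_0)$ is weakly compact, weakly connected and contained in $Z$. The sets $\{h(0)\}$ and $h(2^{-l}K_n)$, for $l,n\ge1$, partition $Z$. They are norm compact, and hence weakly closed. Infinitely many of them meet $N$, contradicting Sierpiński's theorem. ∎

*Remark.* The same argument shows that weakly continuous equations cannot suffice in Hilbert space. This bears on a slip in the arXiv version of [P2]. The last step of its Lemma 6 imposes the linear equations $f(x_\alpha)=1$ for all $\alpha$, which have no solution in an infinite $\ell_2$-sum. The equation $\sum_\alpha f(x_\alpha)^2=1$, with $f\ge0$ on the embedded interval, repairs that step. Our proofs do not use that lemma.

### The obstruction in $c_0(\Gamma)$

The next lemma is a standard closing-off argument. For $\Theta\subset\Gamma$, let $P_\Theta$ be the coordinate projection onto $c_0(\Theta)$.

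**Lemma 10.** *Let $W\subset c_0(\Gamma)$ be bounded and weakly sequentially closed. Every countable $\Theta_1\subset\Gamma$ is contained in a countable $\Theta$ with $P_\Theta W\subset W$.*

*Proof.* Given a countable $\Theta_n$, choose a countable $W_n\subset W$ such that $P_{\Theta_n}W_n$ is dense in $P_{\Theta_n}W$. Let $\Theta_{n+1}$ be the union of $\Theta_n$ and the supports of the elements of $W_n$. Put $\Theta=\bigcup_n\Theta_n$.

For $z\in W$ choose $z_n\in W_n$ with $\|P_{\Theta_n}(z_n-z)\|<1/n$. The $z_n$ are bounded and supported in $\Theta$, and they converge coordinatewise to $P_\Theta z$. So they converge weakly, and $P_\Theta z\in W$. ∎

We therefore need a complete metric space with few separable retracts. Related examples appear in [BVW] and [HQ]. The following one has weight $\aleph_1$.

Let $G$ be a simple group of cardinality $\aleph_1$, for instance the finitary alternating group on $\omega_1$. Triangulating a presentation complex gives a connected two-dimensional simplicial complex with fundamental group $G$ and vertex set $V$ of cardinality $\aleph_1$. Put
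$$C_1=\{a\in\Delta(V):\operatorname{supp}a\text{ is a simplex}\}.$$
This set is closed. If $\operatorname{supp}a$ is not a simplex, it contains a finite non-simplex, which lies in the support of every nearby point.

By Dowker's theorem [Dk], the identity from a simplicial complex with its CW topology to the same complex with its metric topology is a homotopy equivalence. Hence $\pi_1(C_1)\cong G$, and countable subcomplexes have countable fundamental groups.

Fix a loop $\beta$ in $C_1$ that is not null-homotopic. Then:

$$\text{No continuous map }\rho:C_1\to C_1\text{ with separable image fixes }\beta\text{ pointwise.}\tag{7}$$

Indeed, the image of such a $\rho$ would lie in a countable subcomplex. So $\rho_*:G\to G$ would have countable image, and would be trivial because $G$ is simple and uncountable. But $\rho_*[\beta]=[\beta]\ne1$.

We also use the theorem of Bogdanowicz and Pełczyński ([Bo], [Pe1]) that *every scalar polynomial on $c_0$ is wsc*. The same holds on $c_0(\Gamma)$, since every sequence in it is supported in a countable set.

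**Proposition 11.** *The complete metric space $C_1^\sharp$, of weight $\aleph_1$, is not homeomorphic to an analytic subset of any $c_0(\Gamma)$.*

*Proof.* Suppose $h:C_1^\sharp\to Z$ is such a homeomorphism. Take $W$ from Lemma 8 at $h(0)$. For some $k$, the copy $C'=h(2^{-k}C_1)$ is a connected clopen subset of $W$.

The image of $\beta$ in $C'$ is compact, so it is supported in a countable set $\Theta_1$. Take $\Theta$ from Lemma 10. The norm-continuous map $P_\Theta:W\to W$ fixes the loop pointwise. As $C'$ is connected and clopen, $P_\Theta C'\subset C'$. The image of $P_\Theta$ is separable, which contradicts (7). ∎

## 7. Proofs of Theorems B and C

**Theorem B.** Part 1 follows from Lemma 6 and Proposition 4. Part 3 is Proposition 5.

For part 2, algebraic sets of degree $\le1$ are convex, whereas $S_0$ is disconnected. If $2\le k<d(E)$, then $E$ is reflexive and its scalar polynomials of degree $\le k$ are wsc. So Proposition 9 excludes algebraic sets of degree $\le k$. If $d(E)=\infty$, it excludes all analytic sets. ∎

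**Theorem C.** The superreflexive case of part 1 follows from Lemma 7 and Proposition 4.

In $\ell_p(\Gamma)$ the unit vectors form a $\lceil p\rceil$-diagonal system, with $D(z)=\sum z_\gamma^{\lceil p\rceil}$. Proposition 4 gives the upper bound on the degree. For $1<p<\infty$, every scalar polynomial of degree $<p$ on $\ell_p$ is wsc [Pe1], and hence the same holds on $\ell_p(\Gamma)$. Thus $d(\ell_p(\Gamma))\ge\lceil p\rceil$ for all $1\le p<\infty$, and Theorem B(2) gives the lower bound.

For part 2, the complex Tsirelson space $T^*$ is separable, infinite-dimensional and reflexive, and all scalar polynomials on it are wsc [AAD]. So $d(T^*)=\infty$, and Theorem B(2) applies. For uncountable $\mathfrak m$, the space $c_0(\Gamma)$ has weight $\mathfrak m\ge\aleph_1$, and Proposition 11 applies. ∎
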